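\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\nto}{\nrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\mM}{\mathbb M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{One-sided multipliers of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

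\begin{abstract}
A multiplier of the convolution algebra of a locally compact quantum group has a left and a right component. We show that the algebras of completely bounded left, right and two-sided multipliers can be pairwise different. For the free orthogonal and free unitary quantum groups, they coincide exactly in the coamenable case. There is also a compact quantum group of Kac type with a completely bounded left multiplier which has no bounded right component at all. Finally, a bounded left multiplier need not be implemented by an element of the dual von Neumann algebra. We compute the norms of the two components through the two adjoint actions of the dual of a compact quantum group.
\end{abstract}

\maketitle

\section{Introduction}

A multiplier of an algebra without unit is a compatible pair of maps: a left multiplier and a right multiplier. If the product is non-degenerate, then either component determines the other. For the two convolution algebras of a locally compact group more is true, in that each one-sided multiplier does occur as a component. For the group algebra this follows from Wendel's theorem, and for the Fourier algebra from commutativity.

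Both are instances of the convolution algebra $L^1(G)$ of a locally compact quantum group $G$. Junge, Neufang and Ruan proved in \cite{JNR} that each completely bounded one-sided multiplier of $L^1(G)$ is multiplication by an element of the dual von Neumann algebra, its \emph{symbol}. The completely bounded left, right and two-sided multipliers thus form three algebras of symbols. They were studied by Hu, Neufang and Ruan \cite{HNR} and by Daws \cite{Daws1,Daws2}, and the first of them is the one used to define the approximation property \cite{DKV}. They agree if $G$ is coamenable or is the dual of a group. To our knowledge it has remained open whether they always agree, and also whether complete boundedness is needed for the existence of a bounded symbol.

Here we settle both questions. The three algebras differ for every non-coamenable free orthogonal or free unitary quantum group (Theorem~\ref{thm:free}). Already for $O_3^+$ there is a two-sided multiplier with exactly one completely bounded component (Proposition~\ref{prop:kac}). For a suitable compact quantum group of Kac type, a completely bounded left multiplier can fail to have any right component (Theorem~\ref{thm:missing}). Without complete boundedness the symbol can be unbounded (Theorem~\ref{thm:unbounded}).

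The actions we use can be expressed in the language of B\"ohm and Lack \cite{BL}, who build on \cite{JV}. There, multiplier-valued morphisms are described by their components, the dense ones can be composed, and a multiplier bialgebra is a comonoid in the resulting category. Composing the comultiplication with the antipode in its first or second leg gives two actions of the multiplier algebra on spaces of operators. Each action controls one component, and we separate them by a symbol of rank one which sends a product vector to a highly entangled vector.

\section{Multipliers and their symbols}

All of our examples are compact. In this section we fix the notation for that case, and translate the problem into one about a pair of operators on a Hopf algebra.

\subsection{Compact quantum groups}\label{sect:cqg}
We refer to \cite{NT} for the following facts. A compact quantum group $G$ has a Hopf $*$-algebra $(\co,\Delta,\varepsilon,S)$ and a Haar state $h$. We put $\|x\|_2=h(x^*x)^{1/2}$, and write $\|x\|$ for the operator norm in the GNS representation of $h$. The weak closure of $\co$ in this representation is $L^\infty(G)$. Its predual $L^1(G)$ has the product $\omega\omega'=(\omega\ot\omega')\Delta$.

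A \emph{corepresentation} will be a unitary $v\in B(H)\ot\co$, with $H$ finite dimensional, such that $(\id\ot\Delta)v=v_{12}v_{13}$. The algebra $\co$ is the direct sum of the coefficient spaces $\co_\alpha$ of the irreducible corepresentations $(u^\alpha,H_\alpha)$. These spaces are mutually orthogonal for both $h(x^*y)$ and $h(xy^*)$. Each corepresentation carries a positive invertible operator $Q$; these operators commute with intertwiners and are multiplicative under tensor products. If $u$ is irreducible and $Q=\mathrm{diag}(q_i)$, then
\begin{equation}\label{eq:schur}
h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}\,\frac{q_i^{-1}}{d},\qquad
h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\,\frac{q_j}{d},
\end{equation}
where $d=\Tr Q=\Tr Q^{-1}$ is the quantum dimension. We say that $G$ is of \emph{Kac type} if all the $Q$ are identities, and \emph{coamenable} if $\varepsilon$ is bounded for $\|\cdot\|$.

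\subsection{Dense morphisms}\label{sect:M}
We use \cite{BL} in the case of complex vector spaces, with the surjections as the distinguished epimorphisms. Let $A$ and $B$ be algebras whose multiplications are non-degenerate and surjective. An \emph{$\mM$-morphism} $f\colon A\nto B$ consists of linear maps $f_1\colon A\ot B\to B$ and $f_2\colon B\ot A\to B$ satisfying $bf_1(a\ot b')=f_2(b\ot a)b'$. This amounts to a linear map from $A$ to the multiplier algebra $\mM(B)$. It is \emph{dense} if $f_1$ and $f_2$ are surjective.

The dense multiplicative $\mM$-morphisms are the morphisms of a monoidal category $\cm$ \cite[Propositions 3.5 and 4.3]{BL}. Each of them extends uniquely to a unital homomorphism $\mM(A)\to\mM(B)$ \cite[Proposition 3.8]{BL}.

\subsection{The dual comonoid}\label{sect:dual}
From now on $A$ is the algebraic direct sum $\bigoplus_\alpha B(H_\alpha)$. We identify $\mM(A)=\prod_\alpha B(H_\alpha)$ with the convolution algebra of all linear functionals on $\co$, by $a_\alpha=(\id\ot a)u^\alpha$. The bounded families form the dual von Neumann algebra.

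The algebra $A$ is a regular multiplier Hopf algebra \cite{VD}, and so is a comonoid in $\cm$ \cite[Theorem 5.1]{BL}. Its comultiplication and antipode are given by $\hat\Delta(a)(x\ot y)=a(xy)$ and $\hat S(a)=a\circ S$. A corepresentation $v$ on $H$ gives a morphism $\pi_v\colon A\nto B(H)$, whose extension is $\pi_v(a)=(\id\ot a)v$. We write $a\xi$ for $\pi_v(a)\xi$.

Restriction to $\co$ embeds $L^1(G)$ in $\mM(A)$. By \eqref{eq:schur}, $A$ consists of the functionals $h(\,\cdot\,y)$ with $y\in\co$, and so it is a norm dense ideal of $L^1(G)$.

\subsection{Multipliers of $L^1(G)$}
A \emph{left multiplier} is a bounded operator $f_1$ on $L^1(G)$ with $f_1(\omega\omega')=f_1(\omega)\omega'$. A \emph{right multiplier} is a bounded operator $f_2$ with $f_2(\omega\omega')=\omega f_2(\omega')$. They are the components of a \emph{two-sided multiplier} if $\omega f_1(\omega')=f_2(\omega)\omega'$. A one-sided multiplier is \emph{completely bounded} if its adjoint on $L^\infty(G)$ is so, and a two-sided one if both components are so.

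For $a\in\mM(A)$, define operators on $\co$ by
\[
L_a=(a\ot\id)\Delta,\qquad R_a=(\id\ot a)\Delta .
\]
Thus $(\id\ot L_a)u^\alpha=(a_\alpha\ot1)u^\alpha$ and $(\id\ot R_a)u^\alpha=u^\alpha(a_\alpha\ot1)$. Their norms and completely bounded norms, possibly infinite, refer to the inclusion $\co\subseteq L^\infty(G)$. The next lemma is standard.

\begin{lemma}\label{lem:symbol}
The left multipliers are exactly the maps $\omega\mapsto a\omega$, for $a\in\mM(A)$ with $\|L_a\|<\infty$. The \emph{symbol} $a$ is unique, and the multiplier is completely bounded if and only if $\|L_a\|_\cb<\infty$. The same holds for right multipliers, with $\omega\mapsto\omega a$ and $R_a$. A left and a right multiplier form a two-sided multiplier if and only if their symbols agree.
\end{lemma}

\begin{proof}
Let $p_\alpha$ be the unit of $B(H_\alpha)$, a central idempotent of $\mM(A)$. For a left multiplier $f_1$, put $a_\alpha=f_1(p_\alpha)=f_1(p_\alpha)p_\alpha$. Then $f_1(\omega)p_\alpha=f_1(p_\alpha\omega)=a_\alpha\omega$, so that $f_1(\omega)=a\omega$. The adjoint of $f_1$ is normal and restricts to $L_a$. By Kaplansky's density theorem it has the same norm and completely bounded norm as $L_a$.

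Conversely, if $L_a$ is bounded, the same theorem gives $\|a\omega\|\le\|L_a\|\|\omega\|$ for $\omega\in A$. So multiplication by $a$ extends to $L^1(G)$. Right multipliers are treated symmetrically. For the last claim, take $\omega=\omega'=p_\alpha$ in one direction and use associativity in the other.
\end{proof}

\begin{remark}\label{rem:symmetry}
The unitary antipode $\rho$ is a $*$-anti-automorphism of $L^\infty(G)$ which preserves $\co$ and reverses $\Delta$. Hence $\rho L_a\rho=R_{a\circ\rho}$, and conjugation by $\rho$ preserves both kinds of norm. An example with the roles of left and right interchanged is therefore obtained by replacing $a$ with $a\circ\rho$. We shall always arrange that $R_a$ is the well-behaved operator.
\end{remark}

\section{The adjoint actions}

If $G$ is finite, then $A$ is an ordinary Hopf algebra. It acts on the linear maps between two modules in two ways, by $T\mapsto\sum a_{(1)}T\hat S(a_{(2)})$ and by $T\mapsto\sum\hat S(a_{(1)})Ta_{(2)}$. Composition in $\cm$ gives these actions a meaning in general, and extends them to all of $\mM(A)$.

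\subsection{Two composites}
Let $v$ and $w$ be corepresentations on $H$ and $K$. Consider the following composites in $\cm$:
\begin{gather*}
A\xrightarrow{\ \hat\Delta\ }A\ot A\xrightarrow{\ 1\ot\hat S\ }A\ot A^\op
\xrightarrow{\ \pi_v\ot\pi_w\ }B(H)\ot B(K)^\op,\\
A\xrightarrow{\ \hat\Delta\ }A\ot A\xrightarrow{\ \hat S\ot 1\ }A^\op\ot A
\xrightarrow{\ \pi_v\ot\pi_w\ }B(H)^\op\ot B(K).
\end{gather*}
Their extensions make the space $\Hom(K,H)$ of all linear maps into a left and a right $\mM(A)$-module, respectively. Explicitly,
\begin{equation}\label{eq:actions}
a\lact T=(\id\ot a)\bigl(v(T\ot1)w^*\bigr),\qquad
T\ract a=(\id\ot a)\bigl(v^*(T\ot1)w\bigr).
\end{equation}
Indeed, these formulas define unital actions of $\mM(A)$. They agree with the composites on $A$ because $(\id\ot S)v=v^*$, and the extensions are unique.

The following is a form, for compact $G$, of the Gilbert-type representation theorems of \cite{JNR,Daws2}. We include a direct proof.

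\begin{proposition}\label{prop:norms}
For $a\in\mM(A)$ we have
\[
\|R_a\|_\cb=\sup\|a\lact T\|,\qquad \|L_a\|_\cb=\sup\|T\ract a\|,
\]
where the suprema run over all pairs of corepresentations and all contractions $T$ between their spaces.
\end{proposition}

\begin{proof}
From $(\id\ot\Delta)v=v_{12}v_{13}$ we obtain
\begin{align*}
(\id\ot R_a)\bigl(v(T\ot1)w^*\bigr)&=v\bigl((a\lact T)\ot1\bigr)w^*,\\
(\id\ot L_a)\bigl(v^*(T\ot1)w\bigr)&=v^*\bigl((T\ract a)\ot1\bigr)w .
\end{align*}
As $v$ and $w$ are unitary, each supremum is at most the corresponding norm.

For the converse, let $C$ and $K$ be finite dimensional subcoalgebras of $\co$, and put $H=CK$. Give $H$ and $K$ the norm $\|\cdot\|_2$. For $x\in C$, let $\lambda_x\colon K\to H$ be left multiplication. By invariance of $h$, the formula $y\ot1\mapsto\Delta(y)$ defines corepresentations $v$ on $H$ and $w$ on $K$. Multiplicativity of $\Delta$ gives
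\[
v(\lambda_x\ot1)w^*=\sum\lambda_{x_{(1)}}\ot x_{(2)},
\]
and so $a\lact\lambda_x=\lambda_{R_a(x)}$. Apply this entrywise to a matrix $X\in M_m(C)$, regarded as an operator $K^m\to H^m$. The restriction of $(\id\ot R_a)X$ to $K^m$ then has norm at most $\|X\|\sup\|a\lact T\|$. Since $C$ and $K$ are arbitrary, the first equality follows.

Likewise, $y\ot1\mapsto\sum y_{(2)}\ot y_{(1)}$ defines the adjoints of corepresentations on $H$ and $K$. For these, $\lambda_x\ract a=\lambda_{L_a(x)}$, which gives the second equality.
\end{proof}

Before looking for asymmetry, we note why the familiar examples do not show it.

\begin{corollary}\label{cor:equal}
Suppose that the $*$-algebra $\co$ is graded by a discrete group $\Gamma$, with each $\co_\alpha$ homogeneous. Let $\pi\colon\co\to C^*_r(\Gamma)$ send an element $x$ of degree $g$ to $\varepsilon(x)g$. If $\pi$ is bounded, then $\|L_a\|_\cb=\|R_a\|_\cb$ for all $a$.
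\end{corollary}

\begin{proof}
The $*$-homomorphism $\pi$ is completely contractive. For $x$ of degree $g$ we have $\pi L_a(x)=a(x)g=\pi R_a(x)$. Put $Z_v=(\id\ot\pi)v$. Decomposing $v$ and $w$ into irreducibles, we find
\[
(\id\ot\pi L_a)\bigl(v(T\ot1)w^*\bigr)=Z_v\bigl((a\lact T)\ot1\bigr)Z_w^* .
\]
Hence $\|R_a\|_\cb\le\|L_a\|_\cb$ by Proposition~\ref{prop:norms}. Applying $\id\ot\pi R_a$ to $v^*(T\ot1)w$ gives the other inequality.
\end{proof}

This covers coamenable $G$, for which $\Gamma$ may be taken trivial, as well as the duals of discrete groups.

\section{Free quantum groups}

We now turn to the free orthogonal and free unitary quantum groups $O_F^+$ and $U_F^+$ of \cite{VDW}. Here $F\in GL_N(\mathbb C)$ with $N\ge2$, and $F\bar F=\pm1$ in the orthogonal case. The two families can be treated together.

\subsection{Corepresentations}\label{sect:free}
We recall Banica's description \cite{BanicaO,BanicaU}. Consider words in the letters $s$ and $\bar s$, where $\bar s=s$ in the orthogonal case and $\bar s\ne s$ in the unitary case. The word $\bar\alpha$ is obtained from $\alpha$ by reversing it and conjugating each letter. The spaces $H^s$ and $H^{\bar s}$ carry the fundamental corepresentation $u$ and its conjugate, of dimension $N$ and quantum dimension $d\ge N$. We write $H^\alpha$ for the tensor product indexed by a word $\alpha$.

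The adjoints of the standard solutions of the conjugate equations are invariant bilinear pairings $B$ between $H^s$ and $H^{\bar s}$, in either order. In suitable orthonormal bases,
\[
B(e_i,e_j)=b_i\,\delta_{j,\bar\imath},\qquad b_i\in\mathbb R,\quad |b_ib_{\bar\imath}|=1,
\]
for an involution $i\mapsto\bar\imath$ of the indices. In the unitary case the involution exchanges the two bases. In the orthogonal case this is the normal form of $F$ in \cite[Section 5]{BDV}. There we may assume that the involution has at most one fixed point, since the standard symmetric form on $\mathbb C^2$ has an orthonormal basis of isotropic vectors.

Let $H_\alpha\subseteq H^\alpha$ be the common kernel of the maps which apply $B$ to two adjacent conjugate factors, and let $P_\alpha$ be the orthogonal projection onto it. The $H_\alpha$ form a complete list of irreducibles, with conjugates $H_{\bar\alpha}$. The complement of $H_\alpha$ in $H^\alpha$ involves only shorter words, and
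\begin{equation}\label{eq:fusion}
H_\alpha\ot H_\gamma\cong\bigoplus_{\alpha=\alpha'g,\ \gamma=\bar g\gamma'}H_{\alpha'\gamma'} .
\end{equation}
For a letter $x$, the quantum dimensions satisfy
\begin{equation}\label{eq:dim}
d_{x\alpha}\ge\tfrac12\,d\,d_\alpha\ge d_\alpha .
\end{equation}
Indeed, $d_{x\alpha}=d\,d_\alpha$ unless $\alpha=\bar x\alpha'$. In that case $d_{x\alpha}=d\,d_\alpha-d_{\alpha'}\ge(d-1)d_\alpha$ by induction.

\subsection{Tensors as operators}\label{sect:tensors}
For a string of indices $I=i_1\dots i_n$, put $e_I=e_{i_1}\ot\dots\ot e_{i_n}$, $b_I=b_{i_1}\cdots b_{i_n}$ and $\bar I=\bar\imath_n\dots\bar\imath_1$. Nesting the pairings gives an invariant pairing of $H^\gamma$ with $H^{\bar\gamma}$, namely $B(e_I,e_J)=b_I\delta_{J,\bar I}$. By Schur's lemma, $B(P_\gamma x,y)=B(x,P_{\bar\gamma}y)$.

Define a bijection $z\mapsto T_z$ from $H^\alpha\ot H^\gamma$ to $\Hom(H^{\bar\gamma},H^\alpha)$ by
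\[
T_{x\ot y}(y')=B(y,y')\,x .
\]
Then $T_{(P_\alpha\ot P_\gamma)z}=P_\alpha T_zP_{\bar\gamma}$, so that $H_\alpha\ot H_\gamma$ corresponds to $\Hom(H_{\bar\gamma},H_\alpha)$. For $T\in\Hom(H^\gamma,H^{\bar\alpha})$, define a functional on $H^\alpha\ot H^\gamma$ by $\omega_T(x\ot y)=B(x,Ty)$.

Write $x\mapsto\sum x_{(0)}\ot x_{(1)}$ for the coactions. Invariance of $B$ can be expressed as $\sum B(x_{(0)},y)x_{(1)}=\sum B(x,y_{(0)})S(y_{(1)})$. Substituting this into \eqref{eq:actions} gives
\begin{equation}\label{eq:equivariance}
a\lact T_z=T_{az},\qquad \omega_{T\ract a}(z)=\omega_T(az).
\end{equation}

For a word $g$, let $t_g\in H_g\ot H_{\bar g}$ be the invariant vector with $T_{t_g}=P_g$. Up to sign it is a standard solution of the conjugate equations, so $\|t_g\|^2=d_g$. We claim that
\begin{equation}\label{eq:trace}
|\langle z,t_g\rangle|\le d_g\|T_z\|\qquad\text{for }z\in H_g\ot H_{\bar g}.
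\end{equation}
In the given bases $\langle z,z'\rangle=\Tr(T_zDT_{z'}^*)$, where $De_J=|b_{\bar J}|^{-2}e_J$. Thus $\langle z,t_g\rangle=\Tr(T_zP_gDP_g)$. The operator $P_gDP_g$ is positive and has trace $\|t_g\|^2$, which proves the claim.

\medskip
By \eqref{eq:fusion}, $H_{s^n}$ occurs in $H_\alpha\ot H_\gamma$ exactly when
\begin{equation}\label{eq:pairs}
\alpha=s^kg,\qquad\gamma=\bar gs^l,\qquad k+l=n .
\end{equation}
It then occurs once, and $k,l,g$ are determined by $\alpha$ and $\gamma$. Inserting $t_g$ after the $k$th factor gives an intertwiner
\[
\iota=(P_\alpha\ot P_\gamma)(1\ot t_g\ot1)\colon H_{s^n}\to H_\alpha\ot H_\gamma .
\]
Define the scalar $\kappa$ by $\iota^*\iota=\kappa\,d_g$. Estimates of the following kind are due to Vergnioux \cite{Vergnioux}.

\begin{lemma}\label{lem:kappa}
For $U_F^+$, and for $O_F^+$ with $N\ge3$, there is a constant $\kappa_0>0$ such that $\kappa\ge\kappa_0$ for all $k,l,g$.
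\end{lemma}

\begin{proof}
Consider first the unitary case. If $g$ is empty then $\kappa=1$. Suppose that $g$ begins with $\bar s$. Then $\bar g$ ends with $s$, so $P_\gamma=P_{\bar g}\ot1$. For $k=0$ this gives $\kappa=1$. For $k\ge1$ we have $P_\alpha=1\ot P_{sg}$, and $\iota^*\iota$ is the partial quantum trace of $P_{sg}$ over $H_g$. This is a scalar on $H^s$ with quantum trace $d_{sg}$. So $\kappa=d_{sg}/(d\,d_g)\ge\frac12$ by \eqref{eq:dim}. If $g$ begins with $s$, the same argument applies on the other side, with $P_{\bar gs}$ and $d_{\bar gs}=d_{\bar sg}$.

In the orthogonal case, write $d=q+q^{-1}$ with $0<q<1$, and put
\[
[j]=q^{1-j}\,\frac{1-q^{2j}}{1-q^2}.
\]
For $g=s^m$ we have $d_g=[m+1]$. The evaluation of the theta net in the Temperley--Lieb category \cite{KL} gives
\[
\kappa=\frac{[k]!\,[l]!\,[m]!\,[k+l+m+1]!}{[k+m]!\,[l+m]!\,[k+l+1]!\,[m+1]} .
\]
The factors $q^{1-j}$ cancel, and the denominator contains one more quantum integer than the numerator. Hence $\kappa\ge(1-q^2)\prod_{j\ge1}(1-q^{2j})^4>0$.
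\end{proof}

The next estimate splits an operator into $n+1$ diagonals, according to the amount of cancellation. This device goes back to Haagerup \cite{Haagerup} and, with operator coefficients, to Buchholz \cite{Buchholz}; for free quantum groups it was used in \cite{Vergnioux,Freslon}. What matters here is that only one of the two vectors has to be a product vector.

\begin{proposition}\label{prop:rank-one}
In the setting of Lemma~\ref{lem:kappa}, let $\eta=e_I$ and $\xi=\sum_J\xi_Je_J$ be unit vectors in $H_{s^n}$. Suppose that $|b_{J''}|\le C|b_{I''}|$ whenever $\xi_J\ne0$ and $J'',I''$ are final segments of $J,I$ of equal length. Then the element $a=\langle\,\cdot\,,\eta\rangle\xi$ of $B(H_{s^n})\subseteq A$ satisfies
\[
\|R_a\|_\cb\le(n+1)\,C/\kappa_0 .
\]
\end{proposition}

\begin{proof}
We first estimate $a\lact-$ on $\Hom(H_{\bar\gamma},H_\alpha)$. By \eqref{eq:equivariance} it vanishes unless \eqref{eq:pairs} holds, and in that case
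\begin{equation}\label{eq:block}
a\lact T_z=\frac{\langle z,\iota\eta\rangle}{\kappa\,d_g}\,T_{\iota\xi}
\qquad\text{for }z\in H_\alpha\ot H_\gamma .
\end{equation}
Write $I=I'I''$, with lengths $k$ and $l$, and regard $\xi$ as an element of $H^{s^k}\ot H^{s^l}$. Then $T_{\iota\xi}=P_\alpha(T_\xi\ot P_g)P_{\bar\gamma}$. Bounding $\|T_\xi\|$ by the Hilbert--Schmidt norm gives
\[
\|T_{\iota\xi}\|\le C|b_{I''}| .
\]
Next let $z'=(e_{I'}^*\ot1\ot1\ot e_{I''}^*)z$, which lies in $H_g\ot H_{\bar g}$. Then
\[
\langle z,\iota\eta\rangle=\langle z',t_g\rangle,\qquad
b_{I''}T_{z'}=(e_{I'}^*\ot1)\,T_z\,(e_{\overline{I''}}\ot1).
\]
So $|\langle z,\iota\eta\rangle|\le d_g\|T_z\|/|b_{I''}|$ by \eqref{eq:trace}. Thus the map \eqref{eq:block} has norm at most $C/\kappa_0$. Since it has rank one, the same bound holds for its completely bounded norm.

Now let $T\colon K\to H$ be a contraction between arbitrary corepresentations. Write $H=\bigoplus H_\alpha\ot M_\alpha$ and $K=\bigoplus H_{\bar\gamma}\ot M'_\gamma$, with multiplicity spaces $M_\alpha$ and $M'_\gamma$. Then $a$ acts on each block of $T$ by the map just considered, tensored with an identity. So every block of $a\lact T$ has norm at most $C/\kappa_0$.

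For fixed $k$, either of $\alpha$ and $\gamma$ in \eqref{eq:pairs} determines the other. The blocks belonging to this $k$ therefore have orthogonal domains and orthogonal ranges, and their sum has norm at most $C/\kappa_0$. Summing over $0\le k\le n$ and using Proposition~\ref{prop:norms} gives the result.
\end{proof}

\begin{theorem}\label{thm:free}
For $G=O_F^+$ or $G=U_F^+$, with $N\ge2$, the following are equivalent.
\begin{itemize}
\item[(i)] Every completely bounded left multiplier of $L^1(G)$ is a component of a completely bounded two-sided multiplier.
\item[(ii)] The same holds for every completely bounded right multiplier.
\item[(iii)] $G=O_F^+$ and $N=2$.
\item[(iv)] $G$ is coamenable.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Remark~\ref{rem:symmetry}. In case (iii), $G$ is some $SU_q(2)$, which is coamenable \cite{NT}. Corollary~\ref{cor:equal} shows that (iv) implies (i). It remains to suppose that (iii) fails, and to construct $a$ with $\|R_a\|_\cb<\infty=\|L_a\|_\cb$.

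Choose basis vectors $e_i,e_j$ of $H^s$ with $\bar\imath\ne i$ and $j\notin\{i,\bar\imath\}$. This is possible in the unitary case since $N\ge2$, and in the orthogonal case since $N\ge3$. Let $W_r$ be the set of the $2^r$ strings formed from $r$ blocks, each equal to $iij$ or $iji$. Let $I_r=(iij)^r$, and put
\[
\eta_r=e_{I_r}\ot e_{I_r},\qquad
\xi_r=2^{-r/2}\sum_{J\in W_r}e_J\ot e_J .
\]
The only adjacent pairs of indices which occur are $ii$, $ij$ and $ji$. None of these is a conjugate pair, so $\eta_r$ and $\xi_r$ are unit vectors in $H_{s^{6r}}$. Define
\begin{equation}\label{eq:a}
a_r=\langle\,\cdot\,,\eta_r\rangle\xi_r,\qquad
a=\sum_{r\ge1}2^{-r/4}a_r\in\mM(A).
\end{equation}

Consider a final segment of a string occurring in $\xi_r$, and the final segment of $I_rI_r$ of the same length. They contain the same indices with the same multiplicities, except that one $j$ may have been replaced by $i$. So Proposition~\ref{prop:rank-one} applies with $C=\max(1,|b_i/b_j|)$, and
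\[
\|R_a\|_\cb\le\frac{C}{\kappa_0}\sum_{r\ge1}2^{-r/4}(6r+1)<\infty .
\]

For the other component, fix $r$. Let $T\colon H^{s^{3r}}\to H^{\bar s^{3r}}$ be the partial isometry which sends $e_J$ to $e_{\bar J}$ for $J\in W_r$, and kills the other basis vectors. We have $b_J=b_{I_r}$ for all $J\in W_r$. Also $a\eta_r=2^{-r/4}\xi_r$, because $\eta_r$ lies in the irreducible summand $H_{s^{6r}}$. By \eqref{eq:equivariance},
\[
B\bigl(e_{I_r},(T\ract a)e_{I_r}\bigr)=\omega_{T\ract a}(\eta_r)
=2^{-r/4}\,\omega_T(\xi_r)=2^{r/4}\,b_{I_r}.
\]
The left side has modulus at most $|b_{I_r}|\,\|T\ract a\|$. Proposition~\ref{prop:norms} therefore gives $\|L_a\|_\cb\ge2^{r/4}$ for every $r$. By Lemma~\ref{lem:symbol}, condition (ii) fails.
\end{proof}

Thus, outside the coamenable case, neither of the two one-sided algebras of symbols contains the other, and the two-sided algebra is strictly smaller than both. Entanglement in the tensor products $H_\alpha\ot H_\gamma$ was studied, for other purposes, by Brannan and Collins \cite{BC}.

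When $F$ is the identity matrix, the left component of \eqref{eq:a} does exist as a bounded map.

\begin{proposition}\label{prop:kac}
Let $G$ be $O_N^+$ with $N\ge3$, or $U_N^+$ with $N\ge2$. Then $L^1(G)$ has a two-sided multiplier with exactly one completely bounded component.
\end{proposition}

\begin{proof}
By the property of rapid decay \cite{Vergnioux}, there is a polynomial $p$ such that $\|y\|\le p(n)\|y\|_2$ for all $y\in\co_{s^n}$. As $G$ is of Kac type, \eqref{eq:schur} shows that $L_{a_r}$ is a contraction for $\|\cdot\|_2$. Its range lies in $\co_{s^{6r}}$, and so $\|L_{a_r}\|\le p(6r)$. Hence the symbol \eqref{eq:a} has $\|L_a\|\le\sum_r2^{-r/4}p(6r)<\infty$.
\end{proof}

\section{Unbounded symbols}

If $R_a$ is completely bounded, then applying it to the unitaries $u^\alpha$ shows that $\|a_\alpha\|\le\|R_a\|_\cb$. This is the compact case of the theorem of \cite{JNR} quoted in the introduction. Here we show that $\|R_a\|$ gives no such bound.

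Throughout the section $G=U_F^+$, and $Q$ is the operator belonging to its fundamental corepresentation. For $y\in\co_\beta$, let $y^+$ be the part of left multiplication by $y$ which maps each $\co_\gamma$ to $\co_{\beta\gamma}$.

\begin{lemma}\label{lem:row}
Let $\beta$ be $s^k$ or $\bar s^k$. Let $(y_J)$ be an orthogonal family in $\co_\beta$ with $\|y_J\|_2\le M$. Then the row $(y_J^+)_J$ has operator norm at most $\sqrt2\,M$.
\end{lemma}

\begin{proof}
For a corepresentation $v$ and an operator $c$ on its space, put $v(c)=(\Tr\ot\id)((c\ot1)v)$. By \eqref{eq:schur},
\[
\|u^\alpha(c)\|_2^2=\|cQ_\alpha^{-1/2}\|_{\mathrm{HS}}^2/d_\alpha .
\]
An element of $\co_\beta\ot\co_\gamma$ is given by an operator $c$ on $H_\beta\ot H_\gamma$. The component in $\co_{\beta\gamma}$ of its product is $u^{\beta\gamma}(P_{\beta\gamma}cP_{\beta\gamma})$. Since $P_{\beta\gamma}$ commutes with $Q_\beta\ot Q_\gamma$, the resulting map of Hilbert spaces $\co_\beta\ot\co_\gamma\to\co_{\beta\gamma}$ has squared norm at most $d_\beta d_\gamma/d_{\beta\gamma}$.

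This ratio is $1$ for $k=0$. If $\beta=x^k$ with $k\ge1$, then $d_{\beta\gamma}=d^{k-1}d_{x\gamma}$, so the ratio is at most $2$ by \eqref{eq:dim}. The spaces $\co_{\beta\gamma}$ are orthogonal for different $\gamma$. Hence, for all $x_J\in\co$,
\[
\Bigl\|\sum_Jy_J^+x_J\Bigr\|_2^2\le2\sum_J\|y_J\|_2^2\,\|x_J\|_2^2 . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unbounded}
If $\|Q\|\ne\|Q^{-1}\|$, then $L^1(U_F^+)$ has bounded left multipliers, and bounded right multipliers, whose symbols are unbounded.
\end{theorem}

\begin{proof}
Passing to the conjugate corepresentation inverts the eigenvalues of $Q$. Interchanging $s$ and $\bar s$ if necessary, we may thus assume that $\|Q\|>\|Q^{-1}\|$. Let $Q=\mathrm{diag}(q_1,\dots,q_N)$ with $q_1\ge\dots\ge q_N$, and put $\theta=q_N^{-1}$. Since $\Tr Q=\Tr Q^{-1}$, we have $q_N\le1\le\theta<q_1$. The space $H^{s^n}$ is irreducible, and we let
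\[
a_n=\langle\,\cdot\,,e_1^{\ot n}\rangle\,e_N^{\ot n}\in B(H_{s^n}).
\]

For a string $J=j_1\dots j_k$, put $y_J=u_{j_1N}\cdots u_{j_kN}$. Given $x\in\co$ and $J$ of length $n$, let $c_J$ be the coefficient of $u_{j_11}\cdots u_{j_n1}$ in the expansion of $x$ into matrix coefficients. Then $R_{a_n}(x)=\sum_Jc_Jy_J$, and by \eqref{eq:schur}
\begin{equation}\label{eq:lower}
\|x\|^2\ge h(xx^*)\ge(q_1/d)^n\sum_J|c_J|^2 .
\end{equation}

Put $y^-=((y^*)^+)^*$. By \eqref{eq:fusion}, left multiplication by $y_j$ is $y_j^++y_j^-$, and $y_j^-$ kills $\co_\gamma$ unless $\gamma$ begins with $\bar s$. In particular $y_j^-y_{j'}^+=0$. Expanding the products, we get
\begin{equation}\label{eq:wick}
\sum_Jc_Jy_J=\sum_{k+l=n}\ \sum_{|J'|=k,\ |J''|=l}y_{J'}^+\;c_{J'J''}\;y_{J''}^- .
\end{equation}
By \eqref{eq:schur}, the families $(y_{J'})$ and $(y_{J''}^*)$ are orthogonal, with
\[
\|y_{J'}\|_2^2\le(\theta/d)^k,\qquad \|y_{J''}^*\|_2^2=(q_N/d)^l\le(\theta/d)^l .
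\]
Each inner sum in \eqref{eq:wick} is the product of a row, a scalar matrix and a column. Lemma~\ref{lem:row} applies to the row and to the adjoint of the column. So the inner sum has norm at most $2(\theta/d)^{n/2}(\sum_J|c_J|^2)^{1/2}$. Together with \eqref{eq:lower} this gives
\[
\|R_{a_n}\|\le2(n+1)(\theta/q_1)^{n/2}.
\]
Hence $a=\sum_{n\ge1}na_n$ is an unbounded symbol with $\|R_a\|<\infty$. Remark~\ref{rem:symmetry} gives the left multiplier, since $a\mapsto a\circ\rho$ is a $*$-anti-automorphism of $\mM(A)$.
\end{proof}

The hypothesis can be met for every $N\ge3$. For instance, take $Q=\mathrm{diag}(t,\frac12,\dots,\frac12)$, where $t>2$ solves $t-t^{-1}=\frac32(N-1)$.

\section{A missing component}

In Proposition~\ref{prop:kac} both components exist, and only their complete boundedness differs. We finish by showing that, still in Kac type, one component can be absent altogether.

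\begin{example}\label{ex:Gn}
Let $\mathbb F_n$ be the free group on generators $g_j$ indexed by $j\in\mathbb Z_n$, and let $\tau$ be the canonical trace on its group algebra. Let $\delta_l$ be the minimal projections of $C(\mathbb Z_n)$. On $\co_n=C(\mathbb Z_n)\ot\mathbb C[\mathbb F_n]$, define a $*$-homomorphism $\Delta$ by
\[
\Delta(\delta_l)=\sum_m\delta_{l-m}\ot\delta_m,\qquad
\Delta(g_j)=\sum_mg_{j-m}\ot\delta_mg_j .
\]
The elements $u_{ij}=\delta_{j-i}g_j$ generate $\co_n$ as a $*$-algebra and satisfy $\Delta(u_{ij})=\sum_ku_{ik}\ot u_{kj}$. Both $(u_{ij})$ and $(u_{ij}^*)$ are unitary. So we have a compact quantum group $G_n$ of Kac type, a semidirect product of the dual of $\mathbb F_n$ with $\mathbb Z_n$.

The tensor product of the uniform measure with $\tau$ is invariant, and so is the Haar state. We may thus regard $x\in\co_n$ as a function from $\mathbb Z_n$ to $C^*_r(\mathbb F_n)$, with $\|x\|=\max_l\|x(l)\|$.

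The $u_{ij}$ are linearly independent, so $u$ is irreducible. Let $a_n$ be the matrix $\sum_je_{j0}$ in the corresponding block. The coefficient of $u_{i0}$ in $x$ is $\varphi_i(x)=\tau(g_0^{-1}x(-i))$, and each $\varphi_i$ is a contractive functional. Since $R_{a_n}(x)=\sum_{i,j}\varphi_i(x)u_{ij}$, we have
\[
R_{a_n}(x)(l)=\sum_j\varphi_{j-l}(x)\,g_j .
\]
The operator-valued Leinert inequality \cite[Proposition 1.1]{HP} states that, for matrices $c_j$,
\[
\Bigl\|\sum_jc_j\ot g_j\Bigr\|\le2\max\Bigl(\Bigl\|\sum_jc_j^*c_j\Bigr\|^{1/2},\Bigl\|\sum_jc_jc_j^*\Bigr\|^{1/2}\Bigr).
\]
Contractive functionals are completely contractive, so $\|R_{a_n}\|_\cb\le2\sqrt n$.

On the other hand, $L_{a_n}(u_{ij})=u_{0j}$ for all $i$ and $j$. The unitary $g_0=\sum_iu_{i0}$ is therefore sent to $nu_{00}$, which has norm $n$.
\end{example}

\begin{theorem}\label{thm:missing}
There is a compact quantum group $G$ of Kac type with a completely bounded left multiplier of $L^1(G)$ which is not a component of any two-sided multiplier.
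\end{theorem}

\begin{proof}
Put $n_r=16^r$, and let $G$ be the product of the $G_{n_r}$ for $r\ge1$. Thus $\co$ is the tensor product of the $\co_{n_r}$. Let $E_r\colon\co\to\co_{n_r}$ apply the Haar states to all the other factors. It is completely contractive, and invariance of these states gives $(\id\ot E_r)\Delta=\Delta E_r=(E_r\ot\id)\Delta$. Define
\[
a=\sum_{r\ge1}8^{-r}\,a_{n_r}\circ E_r .
\]
The sum is finite on each element of $\co$, because $a_n(1)=0$. We have $R_a=\sum_r8^{-r}R_{a_{n_r}}E_r$, and similarly for $L_a$. By Example~\ref{ex:Gn},
\[
\|R_a\|_\cb\le\sum_{r\ge1}8^{-r}\cdot2\cdot4^r=2 .
\]
The unitary $g_0$ of the $r$th factor is killed by $E_{r'}$ for $r'\ne r$. So $L_a$ sends it to an element of norm $8^{-r}16^r=2^r$, and $L_a$ is unbounded. The claim now follows from Lemma~\ref{lem:symbol} and Remark~\ref{rem:symmetry}.
\end{proof}

These results decide whether the one-sided and two-sided theories agree in general, and they give an exact criterion for $O_F^+$ and $U_F^+$. We do not claim such a criterion for arbitrary $G$: Corollary~\ref{cor:equal} is only a sufficient condition.

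\end{document}
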